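\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathsf A}}
\newcommand{\sB}{{\mathsf B}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\sG}{{\mathsf G}}
\newcommand{\sK}{{\mathsf K}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sM}{{\mathsf M}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nat}{\mathbb N}
\newcommand{\Cplx}{\mathbb C}
\newcommand{\veps}{\varepsilon}
\newcommand{\dn}{\downarrow}
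\newcommand{\up}{\uparrow}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\title{Approximately local automorphisms of two-dimensional spin systems are near quantum cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on a two-dimensional lattice of spins of bounded dimension, every automorphism which is local up to an error $\veps$ lies within $C\veps$, on single-site observables, of a strictly local automorphism. That is, approximate quantum cellular automata can be rounded in dimension two. The estimate is uniform over the plane and all cylinders and tori, although $C$ depends on the spin dimension and the range. Rounding was previously known in dimension one, by work of Ranard, Walter and Witteveen. The linear estimate comes from a quadratic improving operator, modelled on the averaging over amenable subalgebras in work of Choi, Horv\'ath and Laustsen. This operator exists in every lattice dimension, with constants independent of the spins. It also yields a converse to the Lieb--Robinson bounds in every dimension, for automorphisms that can be deformed continuously to the identity.
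\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The rounding problem, and our main theorem}

A quantum cellular automaton is an automorphism of a spin system which spreads observables by a bounded distance. Such automorphisms have been classified in dimension one \cite{GNVW} and in dimension two \cite{FH}, and new phenomena appear in dimension three \cite{HFH}. However, the dynamics of a local Hamiltonian is only approximately local \cite{LR}. This leads to a question of Ulam type: must an approximately local automorphism be near a strictly local one?

Ranard, Walter and Witteveen gave a positive answer for the infinite chain \cite{RWW22}, using Christensen's theory of near inclusions \cite{Chr}. More recently they treated finite circles \cite{RWW26}, using Kitaev's theorem on approximate $C^*$-algebras \cite{Ki}. These papers leave higher dimensions open. Our purpose is to give a positive answer in dimension two, for spins of bounded dimension.

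Some notation is needed. Let $\Lambda=\Lambda_1\times\dots\times\Lambda_\nu$, where each $\Lambda_i$ is $\Z$ or a finite cyclic group, and let $|x-y|$ be the maximum of the coordinate distances. We write $B(x,r)$ for a closed ball and $X^{+r}$ for the closed $r$-neighbourhood of $X$. Each site $x$ carries a matrix algebra $\sA_x=M_{d_x}(\Cplx)$. We allow $d_x=1$, so systems with boundaries or holes are included. For $X\subseteq\Lambda$ let $\sA_X$ be the $C^*$-tensor product of the $\sA_x$ with $x\in X$, and put $\sA=\sA_\Lambda$. Automorphisms are always $*$-automorphisms of $\sA$.

\begin{dfn}
The \textbf{tail} of an automorphism $\alpha$ is the function
\[
t_\alpha(r)=\sup\{\dist(\alpha(a),\sA_{B(x,r)}) : x\in\Lambda,\ a\in\sA_x,\ \norm a\le1\}.
\]
We call $\alpha$ \textbf{$(\veps,R)$-local} if $t_\alpha(R)\le\veps$ and $t_{\alpha^{-1}}(R)\le\veps$. It is a \textbf{quantum cellular automaton}, or \textbf{QCA}, of range at most $R$ if $t_\alpha(R)=0$. The \textbf{local distance} between two automorphisms is
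\[
\Delta(\alpha,\beta)=\sup_{x\in\Lambda}\norm{(\alpha-\beta)|_{\sA_x}}.
\]
\end{dfn}

Locality is tested only on single sites. This matters in dimension two, where the leakage from a large region typically grows with its perimeter.

\begin{thm}\label{t:main}
Let $d,R\in\Nat$. There are constants $C$ and $R'$, depending only on $d$ and $R$, with the following property. Suppose that $\nu=2$, that $d_x\le d$ for all $x$, and that $\alpha$ is $(\veps,R)$-local. Then there is a QCA $\beta$ of range at most $R'$, on the same spin system, such that
\[
\Delta(\alpha,\beta)\le C\veps .
\]
\end{thm}

No ancillary spins are added, no translation invariance is assumed, and nothing depends on the size of $\Lambda$. The linear rate is optimal. Indeed, take two qubits further than $R'$ apart and let $\alpha=\Ad\exp(i\veps\,\sigma_z\otimes\sigma_z)$. Then $\alpha$ is $(2\veps,R)$-local, while $\Delta(\alpha,\beta)\ge t_\alpha(R')\ge|\sin2\veps|$ for every $\beta$ of range at most $R'$.

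\subsection{Converses to the Lieb--Robinson bounds}

A function $f:\Nat\to[0,\infty)$ is \textbf{rapidly decreasing} if $r^pf(r)\to0$ for every $p$. A \textbf{Hamiltonian} is a family of self-adjoint elements $h_X(u)\in\sA_X$, indexed by the finite sets $X\subseteq\Lambda$ and continuous in $u\in[0,1]$, such that
\begin{equation}\label{eq:ham}
\sup_{u}\sup_{x}\sum_{X\ni x}(1+\diam X)^p\norm{h_X(u)}<\infty\qquad\text{for every $p$.}
\end{equation}
It generates automorphisms $\tau_u$, with $\tau_0=\id$ and $\frac{d}{du}\tau_u(a)=\tau_u\bigl(i\sum_X[h_X(u),a]\bigr)$ for finitely supported $a$. In particular $u\mapsto\tau_u$ is continuous for $\Delta$. By the Lieb--Robinson bounds, the tails of all the $\tau_u^{\pm1}$ are dominated by one rapidly decreasing function; see \cite{NSY}. We call $\tau_1$ a \textbf{Hamiltonian evolution}. A product of two such evolutions is another one, by concatenation.

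A converse to these bounds was proved for chains in \cite{RWW22}. The next theorem gives a converse near any QCA, in all dimensions and with no bound on the $d_x$.

\begin{thm}\label{t:LR}
For each $\nu$ there is $c>0$ with the following property. Let $\alpha$ be an automorphism with $t_\alpha\le f$, where $f$ is rapidly decreasing. Let $\beta$ be a QCA of range at most $s\in\Nat$, and suppose that
\[
s^{2\nu}\Delta(\alpha,\beta)\le c\qquad\text{and}\qquad r^{3\nu}t_\alpha(r)\le c\quad\text{for all $r\ge s$.}
\]
Then $\beta^{-1}\alpha$ is a Hamiltonian evolution. The quantities \eqref{eq:ham} are bounded in terms of $\nu$, $s$, $f$ and $p$ alone.
\end{thm}

\begin{cor}\label{c:paths}
In any dimension, the following are equivalent for an automorphism $\alpha$.
\begin{enumerate}
\item[(i)] $\alpha$ is a Hamiltonian evolution.
\item[(ii)] There is a $\Delta$-continuous path $(\alpha_u)$ from $\id$ to $\alpha$ such that the tails of all the $\alpha_u^{\pm1}$ are dominated by one rapidly decreasing function.
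\item[(iii)] $\alpha$ is the $\Delta$-limit of Hamiltonian evolutions $\alpha_n$ such that the tails of all the $\alpha_n^{\pm1}$ are dominated by one rapidly decreasing function.
\end{enumerate}
\end{cor}

The path in (ii) need not be differentiable, and in (iii) there is no common bound on the Hamiltonians. In dimension two, rounding supplies the QCA that Theorem~\ref{t:LR} requires.

\begin{cor}\label{c:2d}
Given $d,R\in\Nat$ there is $\eta>0$ with the following property. Suppose that $\nu=2$, that $d_x\le d$ for all $x$, and that $\alpha$ is $(\eta,R)$-local. If $t_\alpha$ is rapidly decreasing and $r^6t_\alpha(r)\le\eta$ for all $r\ge R$, then $\alpha$ is the product of a QCA of range at most $400R$ and a Hamiltonian evolution.
\end{cor}

\subsection{Remarks on the proof, and on what remains open}

Theorem~\ref{t:main} is obtained from two propositions. A \textbf{layer} is an automorphism $\bigotimes_j\Ad(u_j)$, where the unitaries $u_j$, called \textbf{gates}, are supported on disjoint finite sets. A \textbf{circuit} is a finite product of layers.

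\begin{prop}[An improving operator]\label{p:improve}
For each $\nu$ there is an integer $K\ge2$ with the following property. Let $\alpha$ be an automorphism, let $\beta$ be a QCA of range at most $s\in\Nat$, and put $\delta=\Delta(\alpha,\beta)$. Then there is a circuit $\gamma$ such that:
\begin{enumerate}
\item[(i)] $\gamma$ has at most $K$ layers, and each gate is $e^{iH}$, where $H=H^*$ is supported on a set of diameter at most $Ks$ and $\norm H\le Ks^\nu\delta$;
\item[(ii)] $\beta\gamma$ has range at most $Ks$;
\item[(iii)] $\Delta(\alpha,\beta\gamma)\le K\bigl(s^{2\nu}\delta^2+s^\nu t_\alpha(s)\bigr)$.
\end{enumerate}
\end{prop}

The idea comes from Choi, Horv\'ath and Laustsen \cite{CHL}, who extended a method of Johnson \cite{Jo}. They average the defect of an approximately multiplicative map over an amenable \emph{subalgebra}. This reduces the corresponding part of the defect quadratically, and a later averaging does not spoil an earlier one \cite[Proposition~4.3]{CHL}. Here $\sA$ is amenable, but averaging over all of $\sA$ is useless, since the error is small only on small subalgebras. We therefore average over one $\sA_x$ at a time, relative to the algebra of the preceding sites, and each correction then has bounded support. At the linear level this is the decomposition of a derivation into local terms, for which compare \cite{KS}. Iteration over growing length scales also appears in \cite{RWW22}.

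The iteration needs a starting point, and this is where we use $\nu=2$.

\begin{prop}[A first approximation]\label{p:first}
Under the hypotheses of Theorem~\ref{t:main}, there is a QCA $\beta$ of range at most $400R$ with $\Delta(\alpha,\beta)\le C_0\veps^\kappa$. The constants $C_0$ and $\kappa>0$ depend only on $d$ and $R$.
\end{prop}

On any bounded region, compactness gives an exact solution near $\alpha$. The difficulty is that solutions on overlapping regions do not agree. We cut each solution into tensor factors, in a form which allows factors from different regions to be reassembled. That form is the block decomposition studied by Schumacher and Werner \cite{SW}, modified at isolated points. The modification, Lemma~\ref{l:crossing}, is a local version of the splitting theorem that underlies the classification of Freedman and Hastings \cite{FH}. We prove the version that we need.

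\begin{rem}
In one respect Theorem~\ref{t:main} is weaker than the results for chains, where the constants do not depend on the spin dimension. We do not know whether that holds for $\nu=2$. For this reason Corollary~\ref{c:2d} has a smallness hypothesis, and we do not prove that \emph{every} two-dimensional automorphism with rapidly decreasing tails is a QCA times a Hamiltonian evolution.
\end{rem}

\section{Notation and preliminary lemmas}

Subalgebras are unital and self-adjoint, and an \textbf{embedding} is a unital injective $*$-homomorphism. A \textbf{factor} is a subalgebra isomorphic to a full matrix algebra. We write $\sM\vee\sN$ for the algebra generated by $\sM$ and $\sN$, and $\sM'$ for the commutant in the ambient algebra. The normalized trace is $\tr$, and $E_\sM$ is the trace-preserving conditional expectation onto $\sM$. We abbreviate $E_{\sA_X}$ to $E_X$.

Recall that $E_XE_Y=E_{X\cap Y}$, and that $E_X(a)$ is a norm limit of averages of elements $vav^*$, with $v$ unitary in $\sA_{\Lambda\setminus X}$. It follows that if $\beta$ has range at most $R$ then so does $\beta^{-1}$, since $\beta^{-1}(\sA_x)$ commutes with $\sA_y$ for $|x-y|>R$. Note also that $\Delta(\theta\alpha,\theta\beta)=\Delta(\alpha,\beta)$ for every automorphism $\theta$. Integrals over unitary groups use normalized Haar measure.

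\subsection{Perturbing embeddings}

\begin{lem}\label{l:product}
Let $\sM_1,\dots,\sM_m$ be matrix algebras. Let $\phi,\psi:\bigotimes_j\sM_j\to\sA$ be embeddings with $\norm{(\phi-\psi)|_{\sM_j}}\le\delta$ for each $j$. Then $\norm{\phi-\psi}\le2m\delta$.
\end{lem}

\begin{proof}
Put $v=\int\psi(g)\phi(g)^*\,dg$, integrating over $\prod_jU(\sM_j)$. Then $\norm{v-1}\le m\delta$. Also $\psi(a)v=v\phi(a)$ for $a$ in this group, hence for all $a$. So $\psi(a)-\phi(a)=\psi(a)(1-v)+(v-1)\phi(a)$.
\end{proof}

Let $X$ be finite and let $v$ be a unitary supported outside $X^{+r}$. Then $\alpha$ and $\Ad(v)\alpha$ differ by at most $2t_\alpha(r)$ on each $\sA_x$ with $x\in X$. Applying the lemma and averaging over $v$, we obtain
\begin{equation}\label{eq:block}
\dist(\alpha(a),\sA_{X^{+r}})\le4|X|\,t_\alpha(r)\norm a\qquad\text{for all $a\in\sA_X$.}
\end{equation}

The next lemma is due to Christensen \cite{Chr}. We include a short derivation.

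\begin{lem}\label{l:near}
There are absolute constants $\eta_1,C_1>0$ with the following property. Let $\phi:\sM\to\sA$ be an embedding of a matrix algebra, and let $\sN\subseteq\sA$ be a finite-dimensional subalgebra. Suppose that $\dist(\phi(a),\sN)\le\eta\norm a$ for all $a$, where $\eta\le\eta_1$. Then there is an embedding $\psi:\sM\to\sN$ with $\norm{\psi-\phi}\le C_1\eta$.
\end{lem}

\begin{proof}
We use a special case of \cite[Theorem~4.2]{CHL}. If $T:\sM\to\sN$ is a unital linear contraction with $\norm{T(ab)-T(a)T(b)}\le\delta\norm a\norm b$ and $\delta\le1/8$, then $T$ is within $12\delta$ of a unital algebra homomorphism $\theta:\sM\to\sN$. The map $T=E_\sN\phi$ is within $2\eta$ of $\phi$, so this applies with $\delta=6\eta$.

The positive element $b=\int_{U(\sM)}\theta(g)^*\theta(g)\,dg$ is within $O(\eta)$ of $1$, and $\theta(g)^*b\,\theta(g)=b$ for every unitary $g$. Hence $\psi=b^{1/2}\theta(\cdot)b^{-1/2}$ preserves unitaries, and is the required embedding.
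\end{proof}

We also need the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}, in the following form.

\begin{lem}\label{l:loj}
Let $V\subseteq\mathbb R^n$ be a compact real algebraic set, and let $F:\mathbb R^n\to\mathbb R^m$ be a polynomial map. There are $C,\kappa,\eta>0$ such that every $v\in V$ with $|F(v)|\le\eta$ lies within $C|F(v)|^\kappa$ of a zero of $F$ in $V$.
\end{lem}

(If $F$ has no zero in $V$, take $\eta<\min_V|F|$.) The embeddings of one matrix algebra into another form a compact real algebraic set.

\subsection{Supports in a tensor factor}

If $\sM$ is a factor then the ambient algebra is $\sM\otimes\sM'$. The \textbf{support} $[\sN]_\sM$ of a subalgebra $\sN$ is the algebra generated by the elements $E_\sM(nb)$, with $n\in\sN$ and $b\in\sM'$. Expanding in matrix units shows that it is the smallest subalgebra $\sS\subseteq\sM$ with $\sN\subseteq\sS\otimes\sM'$, and gives the following properties.
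\begin{enumerate}
\item[(S1)] $[\sN_1\vee\sN_2]_\sM=[\sN_1]_\sM\vee[\sN_2]_\sM$.
\item[(S2)] An element of $\sM$ which commutes with $\sN$ also commutes with $[\sN]_\sM$.
\item[(S3)] If $\sN\subseteq\sM_1\otimes\sT$ for factors $\sM_1\subseteq\sM$ and $\sT\subseteq\sM'$, then $[\sN]_\sM=[\sN]_{\sM_1}\subseteq\sN\vee\sT$.
\item[(S4)] If $\sN\subseteq\bigotimes_j\sM_j$ for finitely many commuting factors $\sM_j$, then $\sN\subseteq\bigotimes_j[\sN]_{\sM_j}$.
\end{enumerate}

\begin{lem}\label{l:independent}
Let $\sL$ and $\sR$ be commuting subalgebras of a matrix algebra $\sM$, with $\tr(ab)=\tr(a)\tr(b)$ for all $a\in\sL$ and $b\in\sR$. Then $\sM=\sN_-\otimes\sN_+$ for some factors $\sN_-\supseteq\sL$ and $\sN_+\supseteq\sR$.
\end{lem}

\begin{proof}
Let $\sM$ act irreducibly on $H$. Let $p_i$ and $q_j$ be the minimal central projections of $\sL$ and $\sR$, with corresponding irreducible modules $V_i$ and $W_j$. Then $H=\bigoplus_{i,j}V_i\otimes W_j\otimes\Cplx^{m_{ij}}$, where
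\[
m_{ij}=\dim H\cdot\frac{\tr p_i}{\dim V_i}\cdot\frac{\tr q_j}{\dim W_j}.
\]
So $(m_{ij})$ is a matrix of positive integers with rank one. Divide one column by its greatest common divisor, and call the result $(k_i)$. Every column is an integer multiple of $(k_i)$, so $m_{ij}=k_il_j$ with $k_i,l_j\in\Nat$. Hence
\[
H\cong\Bigl(\bigoplus\nolimits_iV_i\otimes\Cplx^{k_i}\Bigr)\otimes\Bigl(\bigoplus\nolimits_jW_j\otimes\Cplx^{l_j}\Bigr),
\]
with $\sL$ acting on the first space and $\sR$ on the second.
\end{proof}

\section{Deducing the theorems from the two propositions}

In this section we assume Propositions~\ref{p:improve} and~\ref{p:first}. They are proved in Sections~\ref{s:improve} and~\ref{s:first} respectively.

Given $\alpha$ and a QCA $\beta_0$ of range at most $s$, repeated use of Proposition~\ref{p:improve} gives QCAs $\beta_{k+1}=\beta_k\gamma_k$. The range of $\beta_k$ is at most $s_k=K^ks$, and the distances $\delta_k=\Delta(\alpha,\beta_k)$ satisfy
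\begin{equation}\label{eq:rec}
\delta_{k+1}\le K\bigl(s_k^{2\nu}\delta_k^2+s_k^\nu t_\alpha(s_k)\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\Delta\le2$, we may assume that $\veps\le1$. Take $\beta_0$ from Proposition~\ref{p:first}, and let $s=400R$. Since $t_\alpha(s_k)\le\veps$, induction using \eqref{eq:rec} gives
\[
\delta_k\le C(d,R,k)\,\veps^{\min(1,\,2^k\kappa)}.
\]
Choose $k$ with $2^k\kappa\ge1$; this choice depends only on $d$ and $R$. Then $\beta=\beta_k$ and $R'=s_k$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LR}]
Take $c=K^{-4\nu-2}/8$ and $\beta_0=\beta$. Put
\[
\eta_k=K^{2\nu+1}s_k^{2\nu}\delta_k,\qquad b_k=K^{4\nu+2}s_k^{3\nu}t_\alpha(s_k).
\]
Then \eqref{eq:rec} becomes $\eta_{k+1}\le\eta_k^2+b_k$. Our hypotheses give $\eta_0\le1/4$ and $b_k\le1/8$, so $\eta_k\le1/4$ for all $k$. Thus $\eta_{k+1}\le\eta_k/4+b_k$, and so $\eta_k\to0$.

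Fix $q\in(0,1)$. We have $b_k=O(q^k)$, and eventually $\eta_{k+1}\le(q/2)\eta_k+b_k$. Hence $\eta_k=O(q^k)$. It follows that $\delta_k=O(s_k^{-p})$ for every $p$, with constants depending only on $\nu$, $s$, $f$ and $p$.

Divide the time interval $[1-2^{-k},1-2^{-k-1}]$ equally among the layers of $\gamma_k$, in order. During the subinterval for a layer, switch on the generators $H$ of its gates, multiplied by a continuous bump function of integral one and height $O(2^k)$. At such a time each site meets at most one term. That term has diameter at most $Ks_k$ and norm $O(2^ks_k^\nu\delta_k)$. So \eqref{eq:ham} holds, and the terms tend to zero as $u\to1$. We obtain a Hamiltonian with
\[
\tau_{1-2^{-k}}=\gamma_0\cdots\gamma_{k-1}=\beta^{-1}\beta_k .
\]
Since $\delta_k\to0$, we conclude that $\tau_1=\beta^{-1}\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:paths}]
The Lieb--Robinson bounds show that (i) implies (ii) and (iii). For the converses, let $f$ be rapidly decreasing, and suppose that $t_{\theta}\le f$ and $t_{\omega^{-1}}\le f$. By \eqref{eq:block},
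\[
t_{\omega^{-1}\theta}(2r)\le\bigl(2+4(2r+1)^\nu\bigr)f(r).
\]
So the tail hypothesis of Theorem~\ref{t:LR} holds for $\omega^{-1}\theta$, with some $s$ depending only on $f$ and $\nu$. Taking $\beta=\id$ there, we see that $\omega^{-1}\theta$ is a Hamiltonian evolution whenever $\Delta(\theta,\omega)\le cs^{-2\nu}$.

Under (ii), apply this to consecutive points in a fine partition of the path. Under (iii), the bound $t_{\alpha_n}\le f$ passes to $\alpha$, and we take $\theta=\alpha$ and $\omega=\alpha_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:2d}]
Choose $\eta\le c$ with $(400R)^4C_0\eta^\kappa\le c$. Then Theorem~\ref{t:LR} applies to the QCA given by Proposition~\ref{p:first}.
\end{proof}

\section{Constructing the improving operator}\label{s:improve}

In this section, implied constants depend only on $\nu$. Replace $\alpha$ by $\beta^{-1}\alpha$, and put $r=2s$. Writing $\veps$ for the original value of $t_\alpha(s)$, we now have
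\[
\Delta(\alpha,\id)=\delta,\qquad t_\alpha(r)\le\veps .
\]
We shall use an elementary estimate. If $u_1,\dots,u_m$ are contractions in a unital Banach algebra and $\norm{u_j-1}\le\eta$ for all $j$, then
\begin{equation}\label{eq:second}
\Bigl\lVert u_1\cdots u_m-1-\sum\nolimits_j(u_j-1)\Bigr\rVert\le m^2\eta^2 .
\end{equation}
Indeed, the expression on the left is $\sum_j(u_1\cdots u_{j-1}-1)(u_j-1)$.

\subsection{Averaging relative to the preceding sites}

For a unitary $g$ put $c(g)=\alpha(g)g^*$. Then
\begin{equation}\label{eq:cocycle}
c(gh)=c(g)\cdot g\,c(h)\,g^* .
\end{equation}
Fix any total order $\prec$ on $\Lambda$, and define
\[
k_x=\int_{U(\sA_x)}(c(g)-1)\,dg,\qquad
h_x=E_{\{y\in B(x,r)\,:\,y\succeq x\}}\Bigl(\frac{k_x-k_x^*}{2i}\Bigr).
\]
Thus $h_x$ is self-adjoint, has norm at most $\delta$, is supported in $B(x,r)$, and commutes with all sites preceding $x$.

For a unitary $u$ we have $(u-1)+(u-1)^*=-(u-1)^*(u-1)$, so $\norm{k_x+k_x^*}\le\delta^2$. Also $\norm{k_x-E_{B(x,r)}k_x}\le2\veps$. Therefore the element $\tilde k_x=\frac12E_{B(x,r)}(k_x-k_x^*)$ satisfies
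\begin{equation}\label{eq:ktilde}
\norm{k_x-\tilde k_x}\le2\veps+\delta^2 .
\end{equation}

\begin{lem}\label{l:linear}
Let $w\in\Lambda$, and let $a\in\sA_w$ with $\norm a\le1$. Then
\[
\Bigl\lVert\alpha(a)-a-i\sum\nolimits_x[h_x,a]\Bigr\rVert=O(r^{2\nu}\delta^2+r^\nu\veps).
\]
\end{lem}

\begin{proof}
List $B(w,2r)$ as $x_1\prec\dots\prec x_m$, so that $m\le(5r)^\nu$. Let $v$ be the average of $c(g_1\cdots g_m)$ over $\prod_jU(\sA_{x_j})$. As in Lemma~\ref{l:product}, $\norm{v-1}\le m\delta$ and $\alpha(a)v=va$. Hence
\begin{equation}\label{eq:comm}
\norm{\alpha(a)-a-[v-1,a]}=\norm{(\alpha(a)-a)(v-1)}\le m\delta^2 .
\end{equation}
By \eqref{eq:cocycle}, $c(g_1\cdots g_m)$ is the ordered product of the unitaries $\Ad(g_1\cdots g_{j-1})(c(g_j))$, each of which is within $\delta$ of $1$. Apply \eqref{eq:second}, integrate, and use \eqref{eq:ktilde}. This gives
\[
\Bigl\lVert v-1-\sum_{j=1}^mE_{\Lambda\setminus\{x_1,\dots,x_{j-1}\}}(\tilde k_{x_j})\Bigr\rVert\le m^2\delta^2+m(2\veps+\delta^2).
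\]
If $x_j\in B(w,r)$, then $B(x_j,r)\subseteq B(w,2r)$, so the $j$th summand is exactly $ih_{x_j}$. Otherwise that summand is supported away from $w$, and commutes with $a$. Likewise $[h_x,a]=0$ for $x\notin B(w,r)$. Substitution into \eqref{eq:comm} completes the proof.
\end{proof}

\subsection{Passing to a circuit}

\begin{proof}[Proof of Proposition~\ref{p:improve}]
Partition each $\Lambda_i$ into intervals having between $r$ and $2r$ points, using a single interval if $|\Lambda_i|<r$. This partitions $\Lambda$ into boxes $b$. Put
\[
H_b=\sum_{x\in b}h_x\in\sA_{b^{+r}},\qquad\text{so that}\qquad\norm{H_b}\le h:=(2r)^\nu\delta .
\]
Each set $b^{+r}$ has diameter less than $4r$, and meets at most $5^\nu$ such sets, itself included. So we can colour the boxes with $5^\nu$ colours in such a way that the sets $b^{+r}$ of one colour are disjoint. The gates $e^{iH_b}$ of each colour form a layer. Let $\gamma$ be the product of these layers. Its range is at most $\rho=4\cdot5^\nu r$, which gives (i) and (ii) for large enough $K$.

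For a contraction $a\in\sA_w$, we obtain $\gamma(a)$ by applying, in order, only the $O(1)$ gates whose supports meet $B(w,\rho)$. Each of these satisfies
\[
\norm{\Ad(e^{iH_b})-\id}\le2h,\qquad\norm{\Ad(e^{iH_b})-\id-i[H_b,\cdot\,]}\le2h^2 .
\]
Applying \eqref{eq:second} in the algebra of bounded operators on $\sA$, we find that
\[
\Bigl\lVert\gamma(a)-a-i\sum\nolimits_x[h_x,a]\Bigr\rVert=O(h^2).
\]
Comparison with Lemma~\ref{l:linear} gives (iii).
\end{proof}

\section{Constructing the first approximation}\label{s:first}

From now on $\nu=2$. We write $x^+=B(x,1)$.

\subsection{An exact lemma at the crossing of two lines}

\begin{dfn}
A \textbf{patch} on a finite set $W\subseteq\Lambda$ is an embedding $\phi:\sA_W\to\sA$ such that $\phi(\sA_y)\subseteq\sA_{y^+}$ for all $y\in W$, and $\sA_x\subseteq\phi(\sA_{x^+})$ whenever $x^+\subseteq W$.
\end{dfn}

Choose coordinates, and let $z=(\frac12,\frac12)$. Let $W$ consist of the sites within distance $20$ of $z$, and put $Z=\{-1,0,1,2\}\times\{0,1\}$. Any factorization $\sA_Z=\sM_-\otimes\sM_+$ determines a left factor and a right factor,
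\[
\sF_-=\sA_{\{x\in W^{+1}\setminus Z\,:\,x_1\le0\}}\otimes\sM_-,\qquad
\sF_+=\sA_{\{x\in W^{+1}\setminus Z\,:\,x_1\ge1\}}\otimes\sM_+ .
\]

\begin{lem}\label{l:crossing}
Let $\phi$ be a patch on $W$. There is a factorization $\sA_Z=\sM_-\otimes\sM_+$ with the following property. Whenever $y$ and $y'$ are within distance $10$ of $z$, and on opposite sides of the line $x_2=\frac12$, both algebras $[\phi(\sA_y)]_{\sF_\pm}$ commute with $\phi(\sA_{y'})$.
\end{lem}

\begin{proof}
Let $\sB^\dn$ and $\sB^\up$ be the images under $\phi$ of the algebras of $W\cap\{x_2\le0\}$ and $W\cap\{x_2\ge1\}$. They are commuting factors.

\medskip\noindent\emph{Step 1: local generators.}
For $x^+\subseteq W$ put $\sG^\dn_x=[\sA_x]_{\sB^\dn}$ and $\sG^\up_x=[\sA_x]_{\sB^\up}$. Then $\sA_x\subseteq\sG^\dn_x\otimes\sG^\up_x$ by (S4). By (S3), both algebras lie in $\phi(\sA_{x^+})\subseteq\sA_{B(x,2)}$. If $x_2\le-1$, then $\sA_x\subseteq\sB^\dn$, so that $\sG^\dn_x=\sA_x$ and $\sG^\up_x=\Cplx$. If $x_2\ge2$, the roles are reversed.

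Let $S=\{-12,\dots,13\}\times\{0,1\}$, and let $x\in S$. If $x'\in B(x,2)$ is outside rows $0$ and $1$, then $\sA_{x'}$ lies in $\sB^\dn$ or $\sB^\up$ and commutes with $\sA_x$. By (S2), it commutes with both $\sG^\dn_x$ and $\sG^\up_x$. Thus these two algebras are supported in rows $0$ and $1$, within two columns of $x$.

\medskip\noindent\emph{Step 2: passing to a chain with two ends.}
Put $\sG^\dn=\bigvee_{x\in S}\sG^\dn_x$ and $\sG^\up=\bigvee_{x\in S}\sG^\up_x$, and let $\sG=\sG^\dn\vee\sG^\up$. With $S_-=\{-14,-13\}\times\{0,1\}$ and $S_+=\{14,15\}\times\{0,1\}$, we have
\[
\sA_S\subseteq\sG\subseteq\sA_{S_-}\otimes\sA_S\otimes\sA_{S_+}.
\]
Let $\sK_\pm=[\sG]_{\sA_{S_\pm}}$. Only generators with $x_1\le-11$ contribute to $\sK_-$, and these are supported in $S_-\cup(S\cap\{x_1\le-9\})$. By (S1) and (S3), $\sK_-$ lies in the algebra generated by the $\sG^\dn_x$ and $\sG^\up_x$ with $x\in S$ and $x_1\le-9$. Similarly, $\sK_+$ lies in the algebra generated by those with $x_1\ge10$. In particular,
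\[
\sG=\sK_-\otimes\sA_S\otimes\sK_+ .
\]
Choose surjective $*$-homomorphisms $\pi_\pm$ from $\sK_\pm$ onto matrix algebras $\sD_\pm$, and let
\[
\pi=\pi_-\otimes\id\otimes\pi_+:\sG\longrightarrow\sD:=\sD_-\otimes\sA_S\otimes\sD_+ .
\]
The algebras $\pi(\sG^\dn)$ and $\pi(\sG^\up)$ commute and generate $\sD$. Hence they are factors, and $\sD$ is their tensor product.

\medskip\noindent\emph{Step 3: cutting the chain.}
Let $\sL$ be generated by the $\pi(\sG^\dn_x)$ with $x\in S$ and $x_1\le-2$, and let $\sR$ be generated by those with $x_1\ge3$. Then
\[
\sL\subseteq\sD_-\otimes\sA_{S\cap\{x_1\le0\}},\qquad\sR\subseteq\sA_{S\cap\{x_1\ge1\}}\otimes\sD_+ .
\]
So Lemma~\ref{l:independent} applies, and gives $\pi(\sG^\dn)=\sN^\dn_-\otimes\sN^\dn_+$ with $\sL\subseteq\sN_-^\dn$ and $\sR\subseteq\sN_+^\dn$. Factorize $\pi(\sG^\up)$ in the same way, and put $\sN_\pm=\sN^\dn_\pm\otimes\sN^\up_\pm$. Thus $\sD=\sN_-\otimes\sN_+$.

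By Steps 1 and 2, $\sN_-$ contains $\sD_-\otimes\sA_{S\cap\{x_1\le-2\}}$, and $\sN_+$ contains $\sA_{S\cap\{x_1\ge3\}}\otimes\sD_+$. The commutant of these two algebras in $\sD$ is $\sA_Z$. Therefore
\[
\sN_-=\sD_-\otimes\sA_{S\cap\{x_1\le-2\}}\otimes\sM_-,\qquad
\sN_+=\sM_+\otimes\sA_{S\cap\{x_1\ge3\}}\otimes\sD_+
\]
for some factorization $\sA_Z=\sM_-\otimes\sM_+$. This is the one we take.

\medskip\noindent\emph{Step 4: verification.}
We claim that $[\sG^\dn_x]_{\sF_\pm}$ commutes with $\sG^\up_{x'}$ whenever $x$ and $x'$ are within distance $11$ of $z$.

If $x\notin S$, then this support is $\Cplx$ or $\sG^\dn_x$, so it lies in $\sB^\dn$ and the claim holds. Now let $x\in S$. Then $\sG^\dn_x\subseteq\sA_S$, on which $\pi$ is the identity. The pairs $\sF_\pm$ and $\sN_\pm$ induce the same factorization of $\sA_S$. By (S3), $[\sG^\dn_x]_{\sF_\pm}$ is therefore a subalgebra of $\sA_S$ which, viewed in $\sD$, lies in $\sN^\dn_\pm$. If $x'\in S$, then $\sG^\up_{x'}$ is a subalgebra of $\sA_S$ lying in $\pi(\sG^\up)$, and the claim follows. If $x'\notin S$, then $\sG^\up_{x'}\subseteq\sA_{x'}$, which commutes with $\sA_S$. This proves the claim.

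Finally, suppose that $y$ is below the line and $y'$ above it. Since $\phi(\sA_y)$ lies in both $\sB^\dn$ and $\sA_{y^+}$, property (S1) gives $\phi(\sA_y)\subseteq\bigvee_{x\in y^+}\sG^\dn_x$. Likewise $\phi(\sA_{y'})\subseteq\bigvee_{x'\in(y')^+}\sG^\up_{x'}$. The conclusion follows from the claim and (S1). The other case is symmetric.
\end{proof}

\subsection{Two grids, and the choice of cuts}

We now begin the proof of Proposition~\ref{p:first}. Implied constants may depend on $d$ and $R$, but on nothing else. We may assume that $\veps$ is below any given threshold depending on $d$ and $R$, since otherwise $\beta=\id$ will do.

First we group sites into blocks. If $\Lambda_i=\Z$, use intervals of $R$ points. If $|\Lambda_i|=n\ge600R$, use $100\lfloor n/(100R)\rfloor$ intervals, each having between $R$ and $2R$ points. If $|\Lambda_i|<600R$, use a single interval, and regard it as the origin of a copy of $\Z$ whose other sites are trivial. Treat the resulting blocks as sites. By \eqref{eq:block}, $\alpha$ is now $(O(\veps),1)$-local. The site dimensions are $O(1)$, and each finite side length is a multiple of $100$ and at least $600$. A QCA of range at most $160$ on this lattice has range at most $400R$ on the original one.

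The lines $x_i\equiv\frac12\pmod{100}$ divide $\Lambda$ into square \textbf{source cells} $Q$. The lines $x_i\equiv50+\frac12\pmod{100}$ divide it into \textbf{target cells} $P$. Write $P\sim Q$ if the two cells meet; each cell meets four of the other kind. A \textbf{crossing} is a point where a source line meets a perpendicular target line. Distinct crossings are at least $50$ apart. For a crossing $z$, let $Z(z)$ be the $4\times2$ rectangle of sites centred at $z$, with its long side along the source line.

Lemma~\ref{l:near} provides embeddings $\phi_x,\psi_x:\sA_x\to\sA_{x^+}$ within $O(\veps)$ of $\alpha|_{\sA_x}$ and $\alpha^{-1}|_{\sA_x}$ respectively. For finite $Y$, let $\phi_Y$ be the linear map $\bigotimes_{y\in Y}a_y\mapsto\prod_y\phi_y(a_y)$, with the product taken in a fixed order. On a square $W$ of bounded size, consider the equations
\begin{align}
[\phi_x(a),\phi_y(b)]&=0&&(x,y\in W,\ x\ne y),\label{eq:E1}\\
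\phi_{x^+}(\psi_x(a))&=a&&(x^+\subseteq W),\label{eq:E2}
\end{align}
where $a$ and $b$ run through matrix units. These are polynomial equations in the embeddings $\phi_x$ and $\psi_x$. Our embeddings satisfy them up to $O(\veps)$, and any exact solution gives a patch $\phi_W$. Only finitely many systems occur, according to the dimensions of the sites involved, so the constants in Lemma~\ref{l:loj} can be chosen uniformly.

Thus, for each crossing $z$, there is a patch $\phi^z$ on the sites within distance $20$ of $z$ which is within $O(\veps^{\kappa_1})$ of $\alpha$. Here $\kappa_1\in(0,1]$ depends only on $d$ and $R$. Apply Lemma~\ref{l:crossing} to $\phi^z$, with the source line as the horizontal line. We obtain a factorization of $\sA_{Z(z)}$, which we record as an isomorphism
\[
j_z:M_{p_z}(\Cplx)\otimes M_{q_z}(\Cplx)\longrightarrow\sA_{Z(z)} .
\]
Its two factors belong to the two target cells $P$ on either side of $z$; denote them by $\sM_{z,P}$. Define
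\begin{equation}\label{eq:FP}
\sF_P=\sA_{P\setminus\bigcup_zZ(z)}\otimes\bigotimes_{z\in\partial P}\sM_{z,P}.
\end{equation}
These factors commute, and $\sA=\bigotimes_P\sF_P$. They are now fixed.

Consider the further condition that, for $y$ and $y'$ in different source cells,
\[
[\phi_y(\sA_y)]_{\sF_P}\quad\text{commutes with}\quad\phi_{y'}(\sA_{y'}).
\]
Let $Y$ be the union of $y^+$ and the rectangle $Z(z)$ that meets it, if there is one. The factors \eqref{eq:FP} induce a factorization of $\sA_Y$, so the condition is equivalent to
\begin{equation}\label{eq:E3}
\bigl[E_{\sF_P}\bigl(\phi_y(a)E_{\sF_P'}(b)\bigr),\ \phi_{y'}(a')\bigr]=0
\end{equation}
for all matrix units $a\in\sA_y$, $b\in\sA_Y$ and $a'\in\sA_{y'}$. These equations are polynomial in the $\phi_x$ and the $j_z$, because $j_z^{-1}$ is the adjoint of $j_z$ for the trace inner products.

\begin{lem}\label{l:E3}
Our chosen embeddings $\phi_x$ and isomorphisms $j_z$ satisfy \eqref{eq:E3} up to $O(\veps^{\kappa_1})$.
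\end{lem}

\begin{proof}
Since $Y\subseteq B(y,4)$, the commutator vanishes if $|y-y'|\ge6$. If $y^+$ lies in one target cell and meets no $Z(z)$, then the first entry of the commutator is a bounded scalar multiple of $\phi_y(a)$ or of $1$. In that case the error is $O(\veps)$.

In the remaining case $y$ is within distance $5$ of a source line, and $y^+$ either crosses a target line or meets some $Z(z)$. Hence $y$ is within distance $5$ of a crossing $z$. Then $y'$ is within distance $10$ of $z$, on the other side of the source line through $z$. By Lemma~\ref{l:crossing} and (S3), equation \eqref{eq:E3} holds exactly for $\phi^z$. Finally, $\phi^z$ is within $O(\veps^{\kappa_1})$ of $\phi_y$ on $\sA_y$, and of $\phi_{y'}$ on $\sA_{y'}$.
\end{proof}

\subsection{Exact solutions around each cell}

\begin{lem}\label{l:cell}
There is $\kappa>0$, depending only on $d$ and $R$, such that the following holds for each target cell $P_0$. There is an embedding $\theta_{P_0}:\bigotimes_{Q\sim P_0}\sA_Q\to\sA$, within $O(\veps^\kappa)$ of $\alpha$, and there are factors $\sC^{P_0}_{P,Q}\subseteq\sF_P$ for $P\sim Q\sim P_0$, such that
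\begin{equation}\label{eq:cell}
\theta_{P_0}(\sA_Q)=\bigotimes_{P\sim Q}\sC^{P_0}_{P,Q}\quad\text{for each $Q\sim P_0$},\qquad
\sF_{P_0}=\bigotimes_{Q\sim P_0}\sC^{P_0}_{P_0,Q}.
\end{equation}
\end{lem}

\begin{proof}
Let $W$ be the $4\times4$ array of source cells concentric with $P_0$. It contains the $3\times3$ array of target cells around $P_0$, with a margin of $50$. Take as unknowns the $\phi_x$ and $\psi_x$ with $x\in W$, and the $j_z$ with $z$ on the boundary of one of these nine cells. Impose \eqref{eq:E1} and \eqref{eq:E2} on $W$. Impose \eqref{eq:E3} for $y\in Q\sim P_0$, for $y'\in W\setminus Q$, and for $P\sim Q$.

Again only finitely many systems occur. By Lemmas~\ref{l:E3} and~\ref{l:loj}, there is an exact solution within $O(\veps^\kappa)$ of our data. Write $\hat\phi$ for its patch and $\hat\jmath_z$ for its isomorphisms, and let $\hat\sF_P$ be the corresponding factors \eqref{eq:FP}. Put $\sB_X=\hat\phi(\sA_X)$ and, for $P\sim Q\sim P_0$, put
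\[
\hat\sC_{P,Q}=[\sB_Q]_{\hat\sF_P}.
\]
By \eqref{eq:E3} and (S1), $\hat\sC_{P,Q}$ commutes with $\sB_{W\setminus Q}$. Since $\hat\phi$ is a patch, we have $\hat\sC_{P,Q}\subseteq\hat\sF_P\subseteq\sB_W=\sB_Q\otimes\sB_{W\setminus Q}$. Therefore $\hat\sC_{P,Q}\subseteq\sB_Q$.

On the other hand, $\sB_Q\subseteq\sA_{Q^{+1}}\subseteq\bigotimes_{P\sim Q}\hat\sF_P$. So (S4) gives
\[
\sB_Q=\bigotimes_{P\sim Q}\hat\sC_{P,Q}.
\]
As $\sB_Q$ is a factor, each $\hat\sC_{P,Q}$ is a factor. The patch property also gives $\hat\sF_{P_0}\subseteq\bigvee_{Q\sim P_0}\sB_Q$. Taking supports in $\hat\sF_{P_0}$, we see that $\hat\sF_{P_0}$ is generated by the four factors $\hat\sC_{P_0,Q}$. These commute, since they lie in different algebras $\sB_Q$.

We have proved \eqref{eq:cell} for $\hat\phi$ and the $\hat\sF_P$. The automorphism $\bigotimes_zj_z\hat\jmath_z^{-1}$ carries each $\hat\sF_P$ onto $\sF_P$. By Lemma~\ref{l:product}, it is within $O(\veps^\kappa)$ of the identity on $\sA_W$, and $\hat\phi$ is within $O(\veps^\kappa)$ of $\alpha$. Composing the two maps gives $\theta_{P_0}$.
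\end{proof}

\subsection{Assembling the automaton}

\begin{proof}[Proof of Proposition~\ref{p:first}]
For $P\sim Q$ put $\sC_{P,Q}=\sC^P_{P,Q}$. In other words, inside $\sF_P$ we use only the solution centred at $P$. By the second identity in \eqref{eq:cell},
\begin{equation}\label{eq:global}
\sA=\bigotimes_P\sF_P=\bigotimes_{P\sim Q}\sC_{P,Q},
\end{equation}
where the last product is over all pairs of cells that meet.

Fix $Q$, and choose one target cell $P_0\sim Q$. Let $P\sim Q$. By the first identity in \eqref{eq:cell}, the unit balls of $\sC^{P_0}_{P,Q}$ and $\sC_{P,Q}$ are the images of the unit ball of $\sA_Q$ under $E_{\sF_P}\theta_{P_0}$ and $E_{\sF_P}\theta_P$ respectively. These two maps differ by $O(\veps^\kappa)$ on $\sA_Q$, because both embeddings are close to $\alpha$.

Lemma~\ref{l:near} now gives embeddings in both directions between the two factors, so their dimensions agree. We therefore have an isomorphism
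\[
\sigma_P:\sC^{P_0}_{P,Q}\longrightarrow\sC_{P,Q}
\]
within $O(\veps^\kappa)$ of the inclusion into $\sA$. By Lemma~\ref{l:product}, the isomorphism
\[
\beta_Q=\Bigl(\bigotimes_{P\sim Q}\sigma_P\Bigr)\circ\theta_{P_0}|_{\sA_Q}:\ \sA_Q\longrightarrow\bigotimes_{P\sim Q}\sC_{P,Q}
\]
is within $O(\veps^\kappa)$ of $\alpha|_{\sA_Q}$.

By \eqref{eq:global}, the ranges of the maps $\beta_Q$ commute and generate $\sA$. Hence $\beta=\bigotimes_Q\beta_Q$ is an automorphism of $\sA$, and $\Delta(\alpha,\beta)=O(\veps^\kappa)$. Finally, $\beta(\sA_Q)$ is supported within distance $52$ of $Q$. So $\beta$ has range at most $160$ on the lattice of blocks, and at most $400R$ on the original lattice.
\end{proof}

With Proposition~\ref{p:first} established, the proofs of Theorem~\ref{t:main} and Corollary~\ref{c:2d} are complete.

\begin{thebibliography}{GNVW12}

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \textit{Real Algebraic Geometry}, Springer-Verlag, Berlin, 1998.

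\bibitem[CHL22]{CHL} Y.~Choi, B.~Horv\'ath and N.~J.~Laustsen, Approximately multiplicative maps between algebras of bounded operators on Banach spaces, \textit{Trans. Amer. Math. Soc.} \textbf{375} (2022), 7121--7147.

\bibitem[Chr80]{Chr} E.~Christensen, Near inclusions of $C^*$-algebras, \textit{Acta Math.} \textbf{144} (1980), 249--265.

\bibitem[FH20]{FH} M.~Freedman and M.~B.~Hastings, Classification of quantum cellular automata, \textit{Comm. Math. Phys.} \textbf{376} (2020), 1171--1222.

\bibitem[GNVW12]{GNVW} D.~Gross, V.~Nesme, H.~Vogts and R.~F.~Werner, Index theory of one dimensional quantum walks and cellular automata, \textit{Comm. Math. Phys.} \textbf{310} (2012), 419--454.

\bibitem[HFH23]{HFH} J.~Haah, L.~Fidkowski and M.~B.~Hastings, Nontrivial quantum cellular automata in higher dimensions, \textit{Comm. Math. Phys.} \textbf{398} (2023), 469--540.

\bibitem[Jo88]{Jo} B.~E.~Johnson, Approximately multiplicative maps between Banach algebras, \textit{J. London Math. Soc.} \textbf{37} (1988), 294--316.

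\bibitem[KS22]{KS} A.~Kapustin and N.~Sopenko, Local Noether theorem for quantum lattice systems and topological invariants of gapped states, \textit{J. Math. Phys.} \textbf{63} (2022), 091903.

\bibitem[Ki24]{Ki} A.~Kitaev, Almost-idempotent quantum channels and approximate $C^*$-algebras, arXiv:2405.02434.

\bibitem[LR72]{LR} E.~H.~Lieb and D.~W.~Robinson, The finite group velocity of quantum spin systems, \textit{Comm. Math. Phys.} \textbf{28} (1972), 251--257.

\bibitem[NSY19]{NSY} B.~Nachtergaele, R.~Sims and A.~Young, Quasi-locality bounds for quantum lattice systems.~I, \textit{J. Math. Phys.} \textbf{60} (2019), 061101.

\bibitem[RWW22]{RWW22} D.~Ranard, M.~Walter and F.~Witteveen, A converse to Lieb--Robinson bounds in one dimension using index theory, \textit{Ann. Henri Poincar\'e} \textbf{23} (2022), 3905--3979.

\bibitem[RWW26]{RWW26} D.~Ranard, M.~Walter and F.~Witteveen, Approximate QCAs in one dimension using approximate algebras, arXiv:2603.08702.

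\bibitem[SW04]{SW} B.~Schumacher and R.~F.~Werner, Reversible quantum cellular automata, arXiv:quant-ph/0405174.

\end{thebibliography}

\end{document}
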